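\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\se}{\mathfrak{s}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\U}{{\rm U}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
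\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}

\begin{document}

\title{\Large\bf A converse to the embedding theorem for Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all semisimple subalgebras $\kk$ of a simple Lie algebra $\g$ for which
$\U(\kk[t])$ lifts to a subalgebra of the Yangian $\Y(\g)$. They are the subalgebras
embedded diagonally in isometric simple factors of a Levi subalgebra.
The answer is the same for the quantum loop algebra.
No compatibility with the coproduct is assumed.
In particular, the inclusions of current algebras defined by
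$\oa_{N-1}\subset\oa_N$ with $N\geqslant 5$ and by $\oa_N,\spa_N\subset\sll_N$ with $N\geqslant3$
cannot be quantized.
\end{abstract}

\section{Introduction}\label{sec:int}

The {\em Yangian} $\Y(\g)$ of a complex simple Lie algebra $\g$ was introduced by
Drinfeld~\cite{d:ha}. It is a filtered Hopf algebra whose associated graded algebra
is $\U(\g[t])$. The current algebra $\g[t]$ depends functorially on $\g$, and a basic
question is how much of this functoriality survives quantization: for which subalgebras
$\kk\subset\g$ does the inclusion $\U(\kk[t])\subset\U(\g[t])$ come from
an embedding $\Y(\kk)\hookrightarrow\Y(\g)$?

Subdiagrams of the Dynkin diagram give such embeddings by means of the current
presentation~\cite{d:nr}. In the $R$-matrix presentation they are expressed by
quasideterminants; see Brundan and Kleshchev~\cite{bk:pp} for type $A$, and
the {\em embedding theorem} of Jing, Liu and Molev~\cite{jlm:ib} for the pairs
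$\oa_{N-2}\subset\oa_N$ and $\spa_{N-2}\subset\spa_N$. Arbitrary Levi subalgebras were
considered by Ilin and Rybnikov~\cite{ir:bs}, and a recent treatment of rank reduction is due to
Hong and Tsymbaliuk~\cite{ht:rr}. These embeddings do not preserve the coproduct, so the
question has to be posed for associative algebras.

Many familiar subalgebras are not of Levi type, among them
the members of the Gelfand--Tsetlin chain $\oa_{N-1}\subset\oa_N$ and the classical
subalgebras of $\sll_N$. The problem of quantizing such inclusions goes back to the early
work on quantum groups; see e.g.~\cite{s:eq}. Hayashi~\cite{h:ne} used the square of the
antipode to rule out quantum analogues of $SO(N)\subset SL(N)$ for $N\geqslant7$ and of
$Sp(N)\subset SL(N)$ in the class of Hopf algebra homomorphisms.
The usual substitutes inside the Yangian are the twisted Yangians of
Olshanski~\cite{o:ty} and their generalizations, characterized as coideal subalgebras by Lu~\cite{l:ct}.
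However, they deform a twisted current algebra rather than $\kk[t]$.

Arguments based on the Hopf structure say nothing about algebra homomorphisms.
Indeed, for the formal Drinfeld--Jimbo algebras {\em every} inclusion of semisimple Lie
algebras lifts to an algebra embedding, because $\U_\hbar(\g)\cong\U(\g)[[\hbar]]$.
To our knowledge, the question has remained open for Yangians and quantum loop algebras,
even for $\oa_{N-1}\subset\oa_N$. In this paper we answer it for all semisimple subalgebras.

Let $\kk=\kk_1\oplus\dots\oplus\kk_p$ be a nonzero semisimple subalgebra of $\g$ with
simple ideals $\kk_i$. We will call $\kk$ {\em Levi-diagonal} if there exist a Levi
subalgebra $\lv$ of a parabolic subalgebra of $\g$ and an isomorphism
\begin{equation}\label{levi}
[\lv,\lv]\cong\kk_1^{\oplus r_1}\oplus\dots\oplus\kk_p^{\oplus r_p},\qquad r_i\geqslant1,
\end{equation}
such that each $\kk_i$ is the diagonal of $\kk_i^{\oplus r_i}$, and the Killing form of $\g$
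has the same restriction to all $r_i$ copies of $\kk_i$.

A {\em lift} of $\U(\kk[t])$ is a subalgebra $A\subset\Y(\g)$ with $\gr A=\U(\kk[t])$.
Similarly, a lift of $\U(\kk[z,z^{-1}])$ is a $\CC[[\hbar]]$-subalgebra $A$ of the quantum
loop algebra $\U_\hbar(L\g)$ such that $A\cap\hbar\,\U_\hbar(L\g)=\hbar A$ and
$A/\hbar A=\U(\kk[z,z^{-1}])$. The isomorphism type of $A$ is not prescribed.

\begin{mthm}
The following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] The algebra $\U(\kk[t])$ has a lift in the Yangian $\Y(\g)$.
\item[\rm(ii)] The algebra $\U(\kk[z,z^{-1}])$ has a lift in the quantum loop algebra $\U_\hbar(L\g)$.
\item[\rm(iii)] $\kk$ is a Lie sub-bialgebra for some factorizable Lie bialgebra structure on $\g$.
\item[\rm(iv)] $\kk$ is Levi-diagonal.
\end{enumerate}
If they hold, then the lifts can be chosen isomorphic to $\bigotimes_i\Y(\kk_i)$ and to the completed
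tensor product $\bigotimes_i\U_\hbar(L\kk_i)$, respectively, for suitably normalized invariant forms on the $\kk_i$.
\end{mthm}

Thus, whenever a lift exists, one can be built from coproducts and subdiagram embeddings.
No proper semisimple subalgebra with zero centralizer admits a lift.
This applies to $\oa_N,\spa_N\subset\sll_N$ for $N\geqslant3$, to $G_2\subset B_3$ and $F_4\subset E_6$,
to the principal $\sll_2$ in rank at least two, and to all proper semisimple subalgebras of maximal rank.
The standard subalgebra $\oa_M\subset\oa_N$ admits a lift precisely when $N-M$ is even or $M=3$
(Corollary~\ref{cor:ex}). The theorem concerns deformations of the natural inclusions; we make
no claim about homomorphisms of Yangians which do not respect the filtrations.

The main work is to derive (iv) from (i). We regard Drinfeld's cubic relation
as a $2$-cocycle of $\g[t]$, a point of view used for representations by
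Costello, Witten and Yamazaki~\cite[Sec.~8]{cwy:gt}. A study of poles along the diagonals
(Section~\ref{sec:coc}) turns the obstruction of order $\hbar^2$ into
a Yang--Baxter-type equation. Its unknown has coefficients in the
enveloping algebra of the centralizer of $\kk$, and we show that
a solution of this kind forces the existence of a scalar one (Theorem~\ref{thm:obs}).
We then determine when the scalar equation is solvable (Theorem~\ref{thm:sol}). Here we combine a version of the
Cayley transform argument of Belavin and Drinfeld~\cite{bd:te} with a torus degeneration.
The proof does not use the classification of semisimple subalgebras.

\section{Yangians and quantum loop algebras}\label{sec:def}

Fix a nonzero invariant symmetric bilinear form $(\ ,\ )$ on $\g$, use it to identify tensors with
multilinear forms, and set $T(a,b,c)=([a,b],c)$. For $\g\ne\sll_2$ the {\em graded Yangian} $\Y_\hbar(\g)$
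is the $\CC[\hbar]$-algebra generated by elements $x$ and $J(x)$, linear in $x\in\g$,
with the relations $xy-yx=[x,y]$, $[x,J(y)]=J([x,y])$ and
\begin{equation}\label{cubic}
\sum_{\rm cyc}\big[J(x_1),J([x_2,x_3])\big]
=\hbar^2\sum_{a,b,c}T\big([x_1,e_a],[x_2,e_b],[x_3,e_c]\big)\,\{e_a,e_b,e_c\}.
\end{equation}
Here $e_a$ is an orthonormal basis of $\g$, and $\{e_a,e_b,e_c\}$ is the sum of the six
products of the arguments divided by $24$. For $\sll_2$ this relation is replaced by one
of higher degree, which we will not need. The grading is given by $\deg x=0$ and $\deg J(x)=\deg\hbar=1$.
The algebra $\Y_\hbar(\g)$ is the Rees algebra of $\Y(\g)=\Y_\hbar(\g)/(\hbar-1)$, and
$\Y_\hbar(\g)/(\hbar)\cong\U(\g[t])$ with $J(x)\mapsto xt$. These facts, and a filtered
isomorphism with the current presentation, can be found in \cite[Sec.~2]{grw:eb}.

By passing to Rees algebras, we identify the lifts of $\U(\kk[t])$ with the
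graded $\CC[\hbar]$-subalgebras $A\subset\Y_\hbar(\g)$ such that
\begin{equation}\label{grlift}
A\cap\hbar\,\Y_\hbar(\g)=\hbar A\qquad\text{and}\qquad A/\hbar A=\U(\kk[t]).
\end{equation}

The quantum loop algebra $\U_\hbar(L\g)$ is a topologically free Hopf algebra
deformation of $\U(\g[z,z^{-1}])$ over $\CC[[\hbar]]$. Gautam and Toledano Laredo~\cite{gtl:yq}
constructed a $\CC[[\hbar]]$-algebra homomorphism $\Theta$ from $\U_\hbar(L\g)$
to the completion of $\Y_\hbar(\g)$ with respect to the grading. Modulo $\hbar$ it is
induced by $z\mapsto e^t$.

\begin{prop}\label{prop:loop}
If $\U(\kk[z,z^{-1}])$ has a lift in $\U_\hbar(L\g)$, then $\U(\kk[t])$ has a lift in $\Y(\g)$.
\end{prop}

\begin{proof}
Let $A$ be the given lift. Define the order of $a\in A$ as the lowest degree occurring in $\Theta(a)$, and set
$\kk_{(r)}=\kk\ot(z-1)^r\CC[z,z^{-1}]$. Every element of $\kk_{(r)}$ has a preimage in $A$ of order at least $r$.
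Indeed, for $r\leqslant1$ any preimage has this property, and $\kk_{(r+1)}=[\kk_{(1)},\kk_{(r)}]$.
For a basis $x_i$ of $\kk$ choose such preimages $a_{ir}$ of $x_i(z-1)^r$.
The component $J_{ir}$ of degree $r$ in $\Theta(a_{ir})$ equals $x_it^r$ modulo $\hbar$.
Hence the ordered monomials in the $J_{ir}$ reduce to a basis of $\U(\kk[t])$.
They are therefore linearly independent over $\CC[\hbar]$, and their
span $A'$ satisfies \eqref{grlift}.

It remains to show that $A'$ is a subalgebra. Fix $N$. By the Poincar\'e--Birkhoff--Witt theorem and
induction on the power of $\hbar$, any element of $A$ is the sum of an element of order
at least $N$ and a $\CC[\hbar]$-linear combination of ordered monomials in the $a_{ir}$.
So $A'$ coincides with the span of the lowest components of the elements of $\Theta(A)$,
which is closed under multiplication.
\end{proof}

\section{Cocycles of current algebras}\label{sec:coc}

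Set $\Pc_n=\CC[t_1,\dots,t_n]$ and $t_{ij}=t_i-t_j$. Let $\Kc_n$ be the field of
fractions of $\Pc_n$, and let $\Oc_n\subset\Kc_n$ be obtained from $\Pc_n$ by inverting all
$t_{ij}$ with $i\leqslant2<j$.

Let $W$ be a finite-dimensional $\kk^{\oplus n}$-module, and write $x^{(i)}$ for the action
of the $i$-th copy of $\kk$. The Lie algebra $\kk[t]$ acts on $W\ot\Kc_n$ by
\[
x\cdot w=\sum_{i=1}^n x(t_i)^{(i)}w,
\]
preserving $W\ot\Pc_n$ and $W\ot\Oc_n$. All cochains in this section are cochains of $\kk[t]$.
The differential is given by $dw(x)=x\cdot w$ and
$d\al(x,y)=x\cdot\al(y)-y\cdot\al(x)-\al([x,y])$. For $x\in\kk[t]$ we set
$x_{ij}=(x(t_i)-x(t_j))/t_{ij}$.

Call $W$ {\em admissible} if none of the $n$ copies of $\kk$ has a nonzero invariant in $W$.
By complete reducibility, quotients of admissible modules are admissible. The first part of the next lemma is
a standard property of evaluation modules; cf.~\cite{fm:em}.

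\begin{lem}\label{lem:hone}
Let $W$ be admissible and $n\geqslant2$. Every $1$-cocycle $\al$ with values in $W\ot\Kc_n$
equals $dw$ for a unique $w\in W\ot\Kc_n$. If $n\geqslant3$ and $\al$ takes values in
$W\ot\Pc_n$ or in $W\ot\Oc_n$, then $w$ belongs to the same module.
\end{lem}

\begin{proof}
Suppose that $t_1,\dots,t_n$ are specialized in a field containing $\CC$, and that some $t_i$ differs from all the others.
By interpolation, a $\kk[t]$-invariant vector is then killed by the $i$-th copy of $\kk$, and so is zero.
In particular, $w$ is unique.

Extend $\al$ linearly to $\kk\ot\Kc_n[t]$ and set $q=\prod_i(t-t_i)$. The ideal $\kk\ot(q)$ acts trivially,
so $\al$ induces a module homomorphism from its abelianization $\kk\ot(q)/(q^2)$ to $W\ot\Kc_n$.
The abelianization is the direct sum of the adjoint modules of the $n$ copies of $\kk$. Each
summand is killed by the other copies, so the homomorphism is zero. Hence $\al$ factors through the
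semisimple Lie algebra $\kk^{\oplus n}\ot\Kc_n$, and $\al=dw$ by Whitehead's lemma.

Now let $n\geqslant3$. Suppose that $w$ has a pole of order $e>0$ along an irreducible hypersurface $f=0$
along which all values of $\al$ are regular. The restriction of $f^ew$ is a nonzero invariant over
the function field of this hypersurface. At most one of the differences $t_{ij}$ with $i<j$ vanishes in this field,
so some $t_i$ differs from all the others. This contradicts the first paragraph.
\end{proof}

For $n=3$ and a vector $\Xi\in W$ invariant under the diagonal action of $\kk$, set
\begin{equation}\label{omega}
\om_\Xi(x,y)=\big(x_{13}^{(1)}y_{23}^{(2)}-y_{13}^{(1)}x_{23}^{(2)}\big)\,\Xi\in W\ot\Pc_3.
\end{equation}

\begin{lem}\label{lem:omega}
\begin{enumerate}
\item[\rm(a)] The cochain $\om_\Xi$ is a cocycle, and it is a coboundary in $W\ot\Oc_3$.
\item[\rm(b)] Let $W=V^{\ot3}$, and let $\si\in\mathfrak S_3$ permute the tensor factors and
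the variables simultaneously. Then $\si\om_\Xi-\sgn(\si)\,\om_{\si\Xi}$ is a coboundary in $W\ot\Pc_3$.
\item[\rm(c)] If $W$ is admissible and $\om_\Xi$ is a coboundary in $W\ot\Pc_3$, then $\Xi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\la_\Xi(x)=x_{13}^{(1)}\Xi$ and $\mu_\Xi(x)=x_{23}^{(2)}\Xi$. The invariance of $\Xi$ gives
\begin{equation}\label{dxi}
d\,\Xi=t_{13}\la_\Xi+t_{23}\mu_\Xi.
\end{equation}
Therefore,
\[
x\cdot\la_\Xi(y)=\big([x(t_1),y_{13}]^{(1)}+t_{13}\,y_{13}^{(1)}x_{13}^{(1)}
+t_{23}\,y_{13}^{(1)}x_{23}^{(2)}\big)\Xi.
\]
Since $[x,y]_{13}=[x(t_1),y_{13}]+[x_{13},y(t_1)]-t_{13}[x_{13},y_{13}]$, we get the first of the relations
\begin{equation}\label{dla}
d\la_\Xi=-t_{23}\,\om_\Xi,\qquad d\mu_\Xi=t_{13}\,\om_\Xi.
\end{equation}
The second follows by applying $d$ to \eqref{dxi}. This proves (a).

For $\si=(1\,2)$ we have $\si\om_\Xi=-\om_{\si\Xi}$ by \eqref{omega}. For $\si=(2\,3)$ we have
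$\si\la_\Xi=\la_{\si\Xi}+t_{23}\,\gamma$ with a polynomial cochain $\gamma$, because $t_{23}$ divides $x_{12}-x_{13}$.
Applying $d$ gives $\si\om_\Xi=-\om_{\si\Xi}+d\gamma$, and (b) follows.

Finally, let $\om_\Xi=dv$ with polynomial $v$. By \eqref{dla} and Lemma~\ref{lem:hone}, we can write
$\la_\Xi+t_{23}v=dw_1$ and $\mu_\Xi-t_{13}v=dw_2$ with $w_1,w_2\in W\ot\Pc_3$.
Then \eqref{dxi} and the uniqueness in that lemma imply $\Xi=t_{13}w_1+t_{23}w_2$. Setting all $t_i=0$ proves (c).
\end{proof}

For $n=1$ and $\psi\in\Hom_\kk(\kk,W)$, and for $n=2$ and a diagonally invariant $\tau\in W$,
we have the respective $1$-cocycles
\begin{equation}\label{basic}
\al_\psi(x)=\psi\big(x'(t_1)\big)\qquad\text{and}\qquad
\al_\tau(x)=x_{12}^{(1)}\tau=x\cdot(\tau/t_{12}).
\end{equation}
Given cocycles $\al$ and $\be$ with values in $W'\ot\Pc_2$ and $W''\ot\Pc_{n-2}$, set
\[
(\al\times\be)(x,y)=\al(x)\ot\be(y)-\al(y)\ot\be(x)\in W'\ot W''\ot\Pc_n,
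\]
where the variables of $\be$ are renamed $t_3,\dots,t_n$. Note that
\begin{equation}\label{prodcob}
\al_\tau\times\be=d\,(\tau\ot\be/t_{12}).
\end{equation}

\begin{lem}\label{lem:prod}
Let $n=3$ or $n=4$, and let $W'$ and $W''$ be admissible. Let $\tau_a\in W'$ be linearly independent
diagonal invariants, and let $\be_a$ be cocycles of the form \eqref{basic} for $W''$.
If $\sum_a\al_{\tau_a}\times\be_a$ is a coboundary in $W'\ot W''\ot\Oc_n$, then all $\be_a$ are zero.
\end{lem}

\begin{proof}
Write the sum as $dv$. By \eqref{prodcob} and Lemma~\ref{lem:hone},
\[
\sum_a\tau_a\ot\be_a-t_{12}\,v=dw,\qquad w\in W'\ot W''\ot\Oc_n.
\]
Evaluate both sides on $y\,t(t-1)$ with $y\in\kk$, and put $t_1=t_2=0$ and $t_j=1$ for $j\geqslant3$.
The terms with $v$ and $w$ vanish, and hence so does the value of each $\be_a$.
This value is $\psi(y)$ if $\be_a=\al_\psi$, and $y^{(1)}\tau$ if $\be_a=\al_\tau$.
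Thus $\psi=0$ in the first case, and $\tau=0$ in the second since $W''$ is admissible.
\end{proof}

Let $\cc$ be the centralizer of $\kk$ in $\g$ and $\m=\cc^\perp$. Then $\g=\cc\oplus\m$,
the subspace $\m$ contains $\kk$ and is stable under $\kk\oplus\cc$, and $\m^\kk=0$.
We identify $S^n(\m[t])$ with the symmetric tensors in $\m^{\ot n}\ot\Pc_n$, so that the multiplication map
becomes the averaging operator $\Sym$. The grading is always by the total degree in $t$.

\begin{lem}\label{lem:minus}
Let $Z_n$ be the space of $1$-cocycles of degree $-1$ with values in $S^n(\m[t])$.
Then $Z_n=0$ for $n\ne1,2$, while \eqref{basic} gives isomorphisms
\[
Z_1\cong\Hom_\kk(\kk,\m),\qquad Z_2\cong(\La^2\m)^\kk.
\]
There are no nonzero $1$-cocycles of degree less than $-1$.
\end{lem}

\begin{proof}
A cocycle $\al$ of negative degree vanishes on $\kk$. Hence it is $\kk$-equivariant and is determined by its
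restriction to $\kk\,t$. This proves the last claim and the cases $n=0,1$.
For $n\geqslant2$ write $\al=dw$ by Lemma~\ref{lem:hone}. If $n\geqslant3$, then $w$ is polynomial,
so $dw$ has no component of degree $-1$. If $n=2$, then $w$ is symmetric and $\kk$-invariant, and
$\al(xt)=x^{(1)}t_{12}w$ is constant for all $x\in\kk$. As $\m^\kk=0$, the tensor $\tau=t_{12}w$ is constant.
It is skew-symmetric, and $\al=\al_\tau$.
\end{proof}

\section{The obstruction theorem}\label{sec:obs}

For a skew-symmetric operator $I$ on $\g$ or on $\m$, introduce the alternating trilinear form
\begin{equation}\label{F}
F_I(a,b,c)=T(Ia,Ib,c)+T(a,Ib,Ic)+T(Ia,b,Ic)+T(a,b,c).
\end{equation}
On $\g$ the condition $F_I=0$ is the modified classical Yang--Baxter equation.

\begin{thm}\label{thm:obs}
If $\U(\kk[t])$ has a lift in $\Y(\g)$, then there is a skew-symmetric $\kk$-equivariant
operator $I$ on $\m$ such that
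\begin{equation}\label{rybe}
F_I(a,b,c)=0\qquad\text{for all}\quad a,b,c\in\m\quad\text{with}\quad a\perp\kk.
\end{equation}
\end{thm}

We will call \eqref{rybe} the {\em relative Yang--Baxter equation}. It is vacuous for $\g=\sll_2$,
so we exclude this case in the rest of the section. The proof needs two lemmas.
Write $U=\U(\g[t])$. Formula \eqref{omega}, applied to $\g$ and its invariant tensor $T$, defines a cocycle $\om_T$
of $\g[t]$. Let $\om$ be the image of $\om_T/24$ under the map $\g[t]^{\ot3}\to S^3(\g[t])\to U$,
where the second arrow is the symmetrization.

\begin{lem}\label{lem:star}
There is a graded associative product $a*b=ab+\hbar^2\nu(a,b)$ on $U[\hbar]/(\hbar^3)$ with
\[
x*y-y*x=[x,y]+\hbar^2\om(x,y),\qquad x,y\in\g[t].
\]
The assignments $x\mapsto x$ and $J(x)\mapsto xt$ define a graded homomorphism from $\Y_\hbar(\g)$ to this algebra.
\end{lem}

\begin{proof}
Restriction and antisymmetrization identify the Hochschild cohomology of $U$ with
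$H^*(\g[t],U)$ \cite[Ch.~XIII, Sec.~5]{ce:ha}, and every $1$-cochain of $\g[t]$ extends to $U$.
Hence $\om$ is the antisymmetrized restriction of a normalized Hochschild cocycle $\nu$.
We may replace $\nu$ by its component of degree $-2$.

Since $\om$ vanishes when one of its arguments lies in $\g$, only relation \eqref{cubic} needs to be checked.
Regard elements of $S^3(\g)$ as polynomials in $w\in\g$ and put $D=\ad w$. For $x,y\in\g$,
\[
24\,\om(xt,yt)=2\,T(Dx,Dy,w)=-2\,(D^3x,y).
\]
The operator $D^{(1)}+D^{(2)}+D^{(3)}$ annihilates $T$, and $a^3+b^3+c^3-3abc$ is divisible by $a+b+c$.
Therefore,
\[
\sum_{\rm cyc}\om\big(x_1t,[x_2,x_3]t\big)=-\frac1{12}\sum_{\rm cyc}T(D^3x_1,x_2,x_3)
=-\frac14\,T(Dx_1,Dx_2,Dx_3).
\]
This is the coefficient of $\hbar^2$ on the right hand side of \eqref{cubic}.
\end{proof}

The second lemma removes noncommutative coefficients from a system of quadratic equations.
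We write $\Tc(Z)$ for the tensor algebra of a vector space $Z$.

\begin{lem}\label{lem:const}
Let $Z$ and $H$ be finite-dimensional $\cc$-modules, $\rho:Z\ot Z\to H$ a homomorphism,
and $h\in H$ an invariant. Let $u\in Z\ot\U(\cc)$, and suppose that its square in the smash
product $\Tc(Z)\rtimes\U(\cc)$ satisfies $(\rho\ot1)(u^2)=h\ot1$.
Then the elements $\rho^*(\eta)-\eta(h)$ with $\eta\in H^*$ generate a proper two-sided ideal of $\Tc(Z^*)$.
\end{lem}

\begin{proof}
The element $u=\sum_a\al_a\ot b_a$ defines maps $M\to Z\ot M$, $\xi\mapsto\sum_a\al_a\ot b_a\xi$, which are
natural in the $\cc$-module $M$. By assumption, $(\rho\ot1)(u^2\xi)=h\ot\xi$ for all $\xi\in M$.
Starting with the trivial module, set $u_n=u^n(1)\in Z^{\ot n}$.
Let $\rho_i$ apply $\rho$ to the factors $i$ and $i+1$ of a tensor, and let $h_i$ insert $h$ in position $i$.
Both maps are $\cc$-equivariant, so naturality gives $\rho_{i+1}u=u\rho_i$ and $h_{i+1}u=uh_i$. Hence
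\[
\rho_i(u_{n+2})=h_i(u_n),\qquad 1\leqslant i\leqslant n+1.
\]
These relations say that the linear functional on $\Tc(Z^*)$ given by $u_n$ in degree $n$ vanishes on
the ideal. Its value at $1$ is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
Let $A$ satisfy \eqref{grlift}. Choose a graded linear map $s:\kk[t]\to A$ lifting the
inclusion, and write the image of $s(x)$ under the homomorphism of Lemma~\ref{lem:star} as
$x+\hbar\,u(x)+\hbar^2v(x)$. Symmetrization provides a graded $\kk[t]$-stable complement to $\U(\kk[t])$ in $U$.
By changing $s$ modulo $\hbar A$ we may assume that $u$ takes values in this complement.
The element $[s(x),s(y)]-s([x,y])$ belongs to $\hbar A$, and its image is
\[
\hbar\,du(x,y)+\hbar^2\big(\om(x,y)+[u(x),u(y)]+dv(x,y)\big).
\]
So $du(x,y)$ lies both in $\U(\kk[t])$ and in the complement, and $du=0$. By \eqref{grlift} the element
then belongs to $\hbar^2A$, which gives
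\begin{equation}\label{mc}
\om(x,y)+[u(x),u(y)]+dv(x,y)\in\U(\kk[t]).
\end{equation}

Let $\Sc^n\subset U$ be the symmetrization of $S^n(\m[t])$, and put $B=\U(\cc[t])$.
Multiplication gives an isomorphism of $\kk[t]$-modules $\bigoplus_n\Sc^n\ot B\cong U$, where the action on $B$ is trivial.
The cocycle $u$ has degree $-1$, so Lemma~\ref{lem:minus} shows that
\[
u\in Z\ot\U(\cc),\qquad Z=Z_1\oplus Z_2.
\]
The Lie algebra $\cc$ acts on $Z_1$ and $Z_2$ through its adjoint action on the values of the cocycles.
In $\Tc(Z)\rtimes\U(\cc)$ write $u^2=\sum_b\be_b\ot b$, where $\be_b\in Z\ot Z$ and $b$ runs over a basis of
$\U(\cc)$ containing $1$. Then
\[
[u(x),u(y)]=\sum_b\wh\be_b(x,y)\,b,\qquad\text{where}\quad
\wh{\al\ot\al'}(x,y)=\al(x)\al'(y)-\al(y)\al'(x).
\]
The values of $\wh\be_b$ lie in $\Sc^4+\Sc^3+\Sc^{\leqslant2}B$. Those of $\om$ lie in
$\Sc^3+\Sc^{\leqslant2}B$, and the $\Sc^3$-component of $\om$ is $\Sym\om_{T_\m}/24$,
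where $T_\m\in\La^3\m$ is the restriction of $T$.
Take the components of \eqref{mc} in $\Sc^4b$ and $\Sc^3b$. We find that for each $b$,
\begin{equation}\label{comp}
(\wh\be_b)_4\equiv0\qquad\text{and}\qquad
(\wh\be_b)_3+\frac{\delta_{b,1}}{24}\Sym\om_{T_\m}\equiv0.
\end{equation}
Here the subscript $n$ indicates the component in $\Sc^n$, and the congruences are taken in
$\m^{\ot n}\ot\Pc_n$ modulo coboundaries and cochains with values in $\kk^{\ot n}\ot\Pc_n$.

Let $\tau_a$ be a basis of $(\La^2\m)^\kk\cong Z_2$. Since $(\La^2\kk)^\kk=0$, these elements remain
linearly independent in the admissible module $W'=\m^{\ot2}/\kk^{\ot2}$.
Let $\be'_b=\sum c_{aa'}\tau_a\ot\tau_{a'}$ be the component of $\be_b$ in $Z_2\ot Z_2$. Then
\[
(\wh\be_b)_4=\Sym\sum c_{aa'}\,\al_{\tau_a}\times\al_{\tau_{a'}}.
\]
This is a sum of three terms, one for each partition of $\{1,2,3,4\}$ into pairs.
By \eqref{prodcob}, two of them are coboundaries over $\Oc_4$. The third is
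$\frac16\sum(c_{aa'}-c_{a'a})\,\al_{\tau_a}\times\al_{\tau_{a'}}$.
Project the first two tensor factors to $W'$ and apply Lemma~\ref{lem:prod}. The first
congruence in \eqref{comp} then shows that $\be'_b$ is symmetric.

Thus $\be'_b$ is a linear combination of tensors $\tau\ot\tau$. We have
$\wh{\tau\ot\tau}(x,y)=[\al_\tau(x),\al_\tau(y)]$. The cubic part of this commutator is
the Poisson bracket
\[
4\Sym\big(x_{13}^{(1)}y_{23}^{(2)}[\tau^{13},\tau^{23}]\big)=2\Sym\om_{[\tau^{13},\tau^{23}]}(x,y).
\]
Let $Q:Z_2\ot Z_2\to(\La^3\m)^\kk$ take $\tau\ot\si$ to the alternation of the projection of
$[\tau^{13},\si^{23}]$ to $\m^{\ot3}$. By Lemma~\ref{lem:omega}(b), the second congruence in \eqref{comp} becomes
\[
\om_\Xi+\Sym\sum_a\al_{\tau_a}\times\al_{\psi_a}\equiv0,\qquad
\Xi=2\,Q(\be'_b)+\frac{\delta_{b,1}}{24}\,T_\m.
\]
The sum over $a$, with certain $\psi_a\in\Hom_\kk(\kk,\m)$, accounts for the components of $\be_b$ in
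$Z_1\ot Z_2$ and $Z_2\ot Z_1$; the component in $Z_1\ot Z_1$ does not contribute.
By Lemma~\ref{lem:omega}(a) and \eqref{prodcob}, over $\Oc_3$ the left hand side is cohomologous to
$\frac13\sum_a\al_{\tau_a}\times\al_{\psi_a}$. Projecting to $W'\ot\m$, we get $\psi_a=0$ from Lemma~\ref{lem:prod}.
Hence $\om_\Xi\equiv0$, and Lemma~\ref{lem:omega}(c) for $W=\m^{\ot3}/\kk^{\ot3}$ gives $\Xi\in\La^3\kk$.

We can now apply Lemma~\ref{lem:const} to the component of $u$ in $Z_2\ot\U(\cc)$, whose square is $\sum_b\be'_b\ot b$.
Take
\[
H=\La^2Z_2\oplus\La^3\m/\La^3\kk,\qquad
\rho(\tau\ot\si)=\big(\tau\wedge\si,\,2\,Q(\tau\ot\si)\big),\qquad h=(0,-T_\m/24).
\]
The relations coming from $\La^2Z_2$ turn $\Tc(Z_2^*)$ into the polynomial algebra $\CC[Z_2]$.
The remaining relations generate a proper ideal of this algebra. By the Nullstellensatz, there is
$\tau\in(\La^2\m)^\kk$ with
\[
48\,Q(\tau\ot\tau)+T_\m\in\La^3\kk.
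\]
Define $I$ by $(Ia,b)=4\,\tau(a,b)$. Then $16\,[\tau^{13},\tau^{23}](a,b,c)=T(Ia,Ib,c)$, so the
left hand side equals $F_I$. This proves \eqref{rybe}.
\end{proof}

\section{The relative Yang--Baxter equation}\label{sec:sol}

\begin{thm}\label{thm:sol}
If equation \eqref{rybe} has a skew-symmetric $\kk$-equivariant solution, then $\kk$ is Levi-diagonal.
\end{thm}

The projection of the Lie bracket to $\m$ need not satisfy the Jacobi identity, so we first work in a wider setting.
By a {\em metric $\kk$-algebra} we will mean a finite-dimensional $\kk$-module $\m$ with $\m^\kk=0$, equipped with the following data:
an invariant nondegenerate symmetric bilinear form, an embedding of the adjoint module $\kk$ as a
nondegenerate subspace, and an invariant alternating trilinear form $T$ such that
\begin{equation}\label{act}
T(x,a,b)=(x\cdot a,b),\qquad x\in\kk.
\end{equation}
The bracket on $\m$ is defined by $([a,b],c)=T(a,b,c)$. A {\em solution} on $\m$ is a skew-symmetric
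$\kk$-equivariant operator $I$ satisfying \eqref{rybe}.

Call a submodule $\n\subset\m$ {\em reducing} if it is isotropic, orthogonal to $\kk$, and
$T(\n,\n^\perp,\n^\perp)=0$. Then $\n^\perp/\n$ is again a metric $\kk$-algebra, and any solution
preserving $\n$ descends to it. The preimage of a reducing submodule of $\n^\perp/\n$ is reducing in $\m$.

\begin{prop}\label{prop:red}
If a metric $\kk$-algebra $\m$ has a solution, then it has a reducing submodule $\n$ such that
$\n^\perp/\n$ is a Lie algebra of the form $\bigoplus_i\kk_i^{\oplus r_i}$, where $\kk_i$ is embedded diagonally
and its $r_i$ copies carry the same bilinear form.
\end{prop}

\begin{proof}
Let $I$ be a solution and put $I_\pm=I\pm1$. The submodule $\n=\ker I_-\cap\kk^\perp$ is isotropic
and $I$-stable, and $\n^\perp=\kk+I_+\m$. For $a\in\n$ we have $T(a,I_+b,I_+c)=F_I(a,b,c)=0$, while
$T(\kk,\n,\n^\perp)=0$ by \eqref{act}. So $\n$ is reducing. The same applies to the solution $-I$.
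By induction on $\dim\m$, it is therefore enough to show that $\m$ itself has the required form if
\begin{equation}\label{reduced}
\ker I_+\cap\kk^\perp=\ker I_-\cap\kk^\perp=0,\qquad\text{that is,}\qquad \kk+I_\pm\m=\m.
\end{equation}

Let $\m_\la$ denote the generalized eigenspaces of $I$. They are submodules, and $\m_\la$ is dual to $\m_{-\la}$.
The form $F_I$ is the composition of $T$ with an operator on $\m^{\ot3}$ whose only eigenvalue on
$\m_\la\ot\m_\mu\ot\m_\nu$ is
\begin{equation}\label{eig}
\la\mu+\mu\nu+\la\nu+1.
\end{equation}
We claim that $I$ has only the eigenvalues $\pm1$ on any $I$-stable submodule $V$ with $F_I(V,\m,\m)=0$.
Indeed, \eqref{eig} equals $1-\la^2$ for $\mu=-\la$ and every $\nu$. So if $\la^2\ne1$, then
$T(V_\la,\m_{-\la},\m)=0$. By \eqref{act}, $\kk$ kills $V_\la$, and hence $V_\la=0$.

An isotypic component whose type is not one of the $\kk_i$ is orthogonal to $\kk$.
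It is zero by the claim and \eqref{reduced}. The remaining isotypic components are mutually orthogonal ideals,
since $\kk_i\ot\kk_j\ot\kk_l$ has no invariants unless $i=j=l$. We may therefore assume that $\kk$ is simple.
Then $F_I=\kappa\,T$ on $\kk$ for some $\kappa\in\CC$.

We have $\kappa\ne0$. Otherwise $F_I=0$, and $\m=\m_1\oplus\m_{-1}$ by the claim. Write $x=x_++x_-$ accordingly.
By \eqref{eig}, $T$ vanishes on $\m_1$ and on $\m_{-1}$. For $x,y,w\in\kk$ we have $T(x,y_\pm,w_\pm)=0$ by
\eqref{act}, since $\m_{\pm1}$ are isotropic submodules. Hence $T(x_\mp,y_\pm,w_\pm)=0$.
It follows that $T$ vanishes on $\kk$, which is impossible.

Now equip $\m\oplus\m$ with the componentwise bracket and with the difference $\langle\ ,\ \rangle$ of the two
bilinear forms. Let $\wt T$ be the associated trilinear form. For $a\in\m$ put $a^\Delta=(a,a)$ and $\wt a=(I_+a,I_-a)$.
The subspaces $\m^\Delta$ and $\wt\m$ are complementary and isotropic, and
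\[
\langle a^\Delta,\wt b\rangle=2\,(a,b),\qquad \wt T(\wt a,\wt b,\wt c)=2\,F_I(a,b,c).
\]
The orthogonal complement of $L=\kk^\Delta\oplus\wt\m$ is the submodule $N=\{\wt a\mid a\perp\kk\}$.
By \eqref{rybe} and \eqref{act} we have $\wt T(N,L,L)=0$. Hence $L$ is a subalgebra and $N$ is an ideal of $L$.
The bracket on $L/N=\kk^\Delta\oplus\wt\kk$ is given by
\[
[x^\Delta,y^\Delta]=[x,y]^\Delta,\qquad[x^\Delta,\wt y]=\wt{[x,y]},\qquad[\wt x,\wt y]=\kappa\,[x,y]^\Delta.
\]
As $\kappa\ne0$, this is the Lie algebra $\kk\oplus\kk$ with a nondegenerate invariant form.

By \eqref{reduced}, both projections $L\to\m$ are surjective, and both are injective on $N$.
Their kernels $0\oplus\f$ and $\f'\oplus0$ are ideals of dimension $\dim\kk$ which meet $N$ trivially.
So each of them maps isomorphically to a simple ideal of $L/N$. It follows that $\f$ and $\f'$ are
nondegenerate ideals of $\m$ isomorphic to $\kk$. The isotropic subalgebra $N$ is orthogonal to both kernels.
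By counting dimensions, it is the graph of an isometric algebra isomorphism
\[
\varphi:\f'^{\perp}\to\f^\perp.
\]
Since $N\cap\m^\Delta=0$, the map $\varphi$ has no nonzero fixed vectors. Since $\kk^\Delta\subset L=(\f'\oplus\f)\oplus N$,
it takes the $\f'^\perp$-component of any $x\in\kk$ to the $\f^\perp$-component of $x$.

A nondegenerate ideal of $\m$ is a direct factor, and distinct simple ideals are orthogonal.
We can therefore define simple ideals by $\f_1=\f$ and $\f_{j+1}=\varphi(\f_j)$ as long as $\f_j\ne\f'$.
They are distinct, because $\varphi$ is injective and its image does not contain $\f_1$.
Hence the sequence ends with some $\f_r=\f'$. The ideal $\m'=(\f_1\oplus\dots\oplus\f_r)^\perp$ is $\varphi$-stable.
The $\m'$-component of any $x\in\kk$ is fixed by $\varphi$, and so is zero. Thus $\kk$ acts trivially on $\m'$, and $\m'=0$.
Finally, the projections $\kk\to\f_j$ are nonzero homomorphisms, hence isomorphisms, and the isometry $\varphi$
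takes each of them to the next one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sol}]
Return to $\m=\cc^\perp\subset\g$. Let $\h$ be a Cartan subalgebra of the reductive Lie algebra $\cc$, and
let $\lv$ be its centralizer in $\g$. This is a Levi subalgebra with $\lv\cap\cc=\h$. Its center commutes with
$\kk\subset\lv$ and so equals $\h$. Hence $[\lv,\lv]=\m^\h$.

Let $\n$ be given by Proposition~\ref{prop:red}. The torus with Lie algebra $\h$ acts on $\m$,
preserving both forms and fixing $\kk$ pointwise. Let $X$ be the closure of the orbit of $\n$ in the Grassmannian.
By Borel's fixed point theorem, $X$ contains a torus-stable subspace $\n_0$.

All points of $X$ are reducing submodules. The corresponding subquotients form a vector bundle of metric
$\kk$-algebras over $X$, and their isotypic components form subbundles. Over the open orbit
the fibers are Lie algebras, the isotypic components are ideals, and the Killing form of the $i$-th ideal
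equals $c_i(\ ,\ )$ for a constant $c_i\ne0$. These conditions are closed, so they also hold for
$\se=\n_0^\perp/\n_0$. Hence $\se$ is semisimple. By the rigidity of semisimple Lie
algebras~\cite{nr:dl}, its $i$-th isotypic component is isomorphic to $\kk_i^{\oplus r_i}$.
Since $\se^\kk=0$, the subalgebra $\kk_i$ projects isomorphically to each of the $r_i$ factors.
All these factors carry the same form, namely their Killing form divided by $c_i$.
It remains to identify $\se$ with $[\lv,\lv]$.

The Lie algebra $\h$ acts on $\se$ by derivations which kill $\kk$. They are inner, and $\se^\kk=0$, so they are zero.
Taking zero weight spaces, we get $\se=\mathfrak q/\mathfrak u$, where $\mathfrak u=\n_0^\h$ and
$\mathfrak q$ is the orthogonal complement of $\mathfrak u$ in $[\lv,\lv]$.
Since $T(\mathfrak u,\mathfrak q,\mathfrak q)=0$, the subspace $\mathfrak q$ is a Lie subalgebra and $\mathfrak u$ is an ideal in it.
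The Killing form of $\g$ vanishes on $\mathfrak u$, so $\mathfrak u$ is solvable by Cartan's criterion.
Moreover, $\mathfrak u=[\kk,\mathfrak u]\subset[\mathfrak q,\operatorname{rad}\mathfrak q]$ consists of nilpotent elements.
Hence $\mathfrak u$ lies in the nilradical of a Borel subalgebra of $[\lv,\lv]$, and $\mathfrak q$ contains
this Borel subalgebra. By Malcev's theorem, $\kk$ lies in a Levi factor of the parabolic subalgebra $\mathfrak q$.
The center of this factor is contained in $\m^\kk=0$. Therefore $\mathfrak q=[\lv,\lv]$ and $\mathfrak u=0$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:pm}

The implication (ii)$\Rightarrow$(i) is Proposition~\ref{prop:loop}, and
(i)$\Rightarrow$(iv) follows from Theorems~\ref{thm:obs} and~\ref{thm:sol}.

Suppose that (iv) holds, and equip $\kk_i$ with the common form of its $r_i$ copies.
Inner automorphisms of $\g$ lift to $\Y(\g)$ by the presentation in Section~\ref{sec:def}.
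They also lift to $\U_\hbar(L\g)$. Indeed, this algebra contains $\U_\hbar(\g)\cong\U(\g)[[\hbar]]$
(see \cite[Ch.~6]{cp:gq}), and the adjoint action of a nilpotent element of $\g$ is locally
nilpotent modulo each power of $\hbar$, so it can be exponentiated.
We may therefore assume that $\lv$ is standard and that \eqref{levi} matches Chevalley generators.
Consider the composition
\[
\bigotimes_i\Y(\kk_i)\longrightarrow\bigotimes_i\Y(\kk_i)^{\ot r_i}\longrightarrow\Y(\g).
\]
The first map is the product of iterated coproducts. The second takes the generators of the current
presentation to the generators attached to the corresponding nodes of the Dynkin diagram of $\g$.
It respects the defining relations because the forms agree. The composition is filtered, and its
associated graded map is the inclusion $\U(\kk[t])\subset\U(\g[t])$. Hence it is injective and its image is a lift.
The same construction for the quantum loop algebras gives a homomorphism which reduces to the
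natural inclusion modulo $\hbar$. It is injective and its image is a lift, since both algebras are topologically free.
This proves (i), (ii) and the last claim of the theorem.

We now turn to (iii). Up to a nonzero factor, a factorizable cobracket on $\g$ is the coboundary of an element
$R\in\La^2\g$ which, regarded as an operator, satisfies $F_R=0$; see \cite{bd:te}.
The subalgebra $\kk$ is a sub-bialgebra if and only if the image of $R$ in $\La^2\g/\La^2\kk$ is $\kk$-invariant.
By complete reducibility, this means that $R=I+R'$ with a $\kk$-equivariant $I$ and $R'\in\La^2\kk$.
Since $T(x,Ib,c)+T(x,b,Ic)=0$ for $x\in\kk$, the mixed terms in \eqref{F} cancel, and
\begin{equation}\label{split}
F_{I+R'}=F_I+(F_{R'}-T).
\end{equation}
The form $F_{R'}-T$ vanishes when one of its arguments is orthogonal to $\kk$. So if (iii) holds, then the
restriction of $I$ to $\m$ satisfies \eqref{rybe}, and (iv) follows from Theorem~\ref{thm:sol}.

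For the converse we use the twisted product of $r$-matrices; cf.~\cite{rs:qr}.
Let $x_{[a]}$ denote the copy of $x\in\kk_i$ in the $a$-th summand of $\kk_i^{\oplus r_i}$, and
let $T_i$ be the trilinear form of one summand. Choose a solution $R_i$ of the modified classical
Yang--Baxter equation on $\kk_i$ and set
\[
I\,x_{[a]}=\sum_b\sgn(a-b)\,x_{[b]},\qquad R'x_{[a]}=\sum_b(R_ix)_{[b]}.
\]
For all $a,b,c$ the forms $F_I$ and $F_{R'}-T$ take the respective values $T_i(x,y,w)$ and $-T_i(x,y,w)$
on $(x_{[a]},y_{[b]},w_{[c]})$. By \eqref{split}, $F_{I+R'}=0$ on $[\lv,\lv]$.
Extend $R'$ to $\g$ by zero. Extend $I$ by zero on the center of $\lv$, and by $1$ and $-1$ on the nilradicals
of two opposite parabolic subalgebras with Levi factor $\lv$. Expression \eqref{F} for $I+R'$ vanishes when two arguments
lie in the opposite nilradicals, and it vanishes termwise in the remaining new cases.
Hence $F_{I+R'}=0$ on $\g$, which proves (iii) and completes the proof of the Main Theorem.

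\begin{cor}\label{cor:ex}
The following hold both for the Yangian and for the quantum loop algebra.
\begin{enumerate}
\item[\rm(a)] A proper semisimple subalgebra of $\g$ with zero centralizer does not admit a lift.
\item[\rm(b)] A simple subalgebra which is not of type $A$ admits a lift if and only if it is conjugate to
the subalgebra defined by a subdiagram of the Dynkin diagram.
\item[\rm(c)] For $3\leqslant M<N$ and $N\geqslant5$, the standard subalgebra $\oa_M\subset\oa_N$
admits a lift if and only if $N-M$ is even or $M=3$.
\end{enumerate}
\end{cor}

\begin{proof}
By the proof of Theorem~\ref{thm:sol}, the Levi subalgebra in \eqref{levi} can be taken to be the
centralizer of a Cartan subalgebra of $\cc$. In case (a) this is $\g$, which forces $\kk=\g$.
Part (b) holds because a subdiagram of a connected Dynkin diagram has at most one component not of type $A$.
In case (c) we have $\cc=\oa_{N-M}$. So $[\lv,\lv]=\oa_M$ if $N-M$ is even, and $[\lv,\lv]=\oa_{M+1}$ otherwise.
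The algebra $\oa_{M+1}$ is a sum of copies of simple ideals of $\oa_M$ only for $M=3$, and then $\oa_3$ is diagonal in
the two isometric ideals of $\oa_4$.
\end{proof}

\end{document}
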